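\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}

\def\a{\alpha}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\lbd{\lambda}
\def\sg{\sigma}
\def\esp{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\B{{\bf B}}
\def\G{{\bf \Gamma}}
\def\R{{\bf R}}
\def\Sb{{\bf S}}
\def\T{{\bf T}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\tX{\hat{\bf X}}
\def\elaw{\stackrel{d}{=}}
\def\claw{\stackrel{d}{\longrightarrow}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Hyperbolic complete monotonicity and the $\alpha$-Sun distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon proved that the $\a$-Sun law of Fr\'echet type with index $\g$ is a generalized Gamma convolution. We show that its density has the stronger property of hyperbolic complete monotonicity if and only if $\g<1$ and ${}_2F_1(\g,-\g;1-\g;\a)\ge 0$. For all values of the parameters, we show that every positive power of the random variable is self-decomposable, and that the small powers are not generalized Gamma convolutions. In the Weibull case, we disprove the conjecture that the law is a generalized Gamma convolution whenever $\g\le 1$: it need not even be infinitely divisible. On the other hand, for each $\a$ we prove the conjectured property when $\g$ is small.
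\end{abstract}

\maketitle

\section{Introduction}

Let $\a\in(0,1)$ and $\g>0$. Greenwood and Hooghiemstra \cite{GH} considered the storage recursion $Y_n=\max\{Y_{n-1},\a Y_{n-1}+X_n\}$ with i.i.d.\ inputs attracted to the Fr\'echet law of index $\g$. Once normalized, $Y_n$ converges in law to the $\a$-Sun random variable $\X_{\a,\g}$, whose density satisfies
\begin{equation}\label{Fre}
h_{\a,\g}(x)\;=\;\frac{\g}{x}\int_0^x\frac{h_{\a,\g}(u)}{(x-\a u)^\g}\,du,\qquad x>0.
\end{equation}
The value $\a=0$ corresponds to the Fr\'echet law and, for $\g<1$, the value $\a=1$ to the positive $\g$-stable law. Witte and Greenwood \cite{WG} obtained a Mellin-Barnes formula for $h_{\a,\g}$ and raised the question of its infinite divisibility.

Recall that a positive infinitely divisible (ID) law is self-decomposable (SD) if its L\'evy measure is $x^{-1}k(x)\,dx$ with $k$ non-increasing, and is a generalized Gamma convolution (GGC) if $k$ is completely monotone. A function $f$ on $(0,\infty)$ is hyperbolically completely monotone (HCM) if $f(uv)f(u/v)$ is completely monotone in $v+1/v$ for each $u>0$. Using the same name for laws with such a density, one has
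$${\rm HCM}\;\subset\;{\rm GGC}\;\subset\;{\rm SD}\;\subset\;{\rm ID},$$
see \cite{Bo}. The main result of Simon \cite{S}, which is to our knowledge the strongest one available, places $\X_{\a,\g}$ in the second class. Our first theorem determines when it lies in the first one.

\begin{Theo}\label{hcm}
For $\a\in(0,1)$ and $\g>0$, the following are equivalent.

\smallskip
{\em (i)} The density $h_{\a,\g}$ is {\em HCM}.

{\em (ii)} The density of $\log\X_{\a,\g}$ is log-concave.

{\em (iii)} The law of $\X_{\a,\g}^{-1}$ is a {\em GGC}.

{\em (iv)} The law of $\X_{\a,\g}^{-t}$ is {\em SD} for some $t>0$.

{\em (v)} One has $\pb[\X_{\a,\g}>x]\le x^{-\g}$ for all $x>0$.

{\em (vi)} One has $\g<1$ and ${}_2F_1(\g,-\g;1-\g;\a)\ge0$.
\end{Theo}

The region (vi) is easily described. For $\g<1$ the function
\begin{equation}\label{Hyp}
{}_2F_1(\g,-\g;1-\g;\a)\;=\;1-\sum_{n\ge1}\frac{\g\,(\g)_n}{(n-\g)\,n!}\,\a^n
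\end{equation}
decreases in $\a$ and in $\g$, and by Gauss' formula it equals $\Gamma(1-\g)^2/\Gamma(1-2\g)$ at $\a=1$. Hence $h_{\a,\g}$ is always HCM when $\g\le1/2$. When $1/2<\g<1$ it is HCM exactly for $\a\le\a_\g$, where $\a_\g$ is the only zero of \eqref{Hyp} in $(0,1)$. This critical curve joins the threshold $\g=1$ of the Fr\'echet law to the threshold $\g=1/2$ of the stable law. The latter was found in \cite{S11} for (ii), and for (i) it is the solution by Bosch and Simon \cite{BS16} of a conjecture of Bondesson. As in \cite{BS16}, we extract a Gamma factor from an infinite Beta product. In our case the parameters of the product are the non-explicit zeros of a hypergeometric function, and the point is that a single inequality controls all of them.

\medskip

The next result holds for all parameters and deals with all positive powers.

\begin{Theo}\label{pow}
Let $\a\in(0,1)$ and $\g>0$.

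\smallskip
{\em (a)} The law of $\X_{\a,\g}^t$ is {\em SD} for every $t>0$.

{\em (b)} It is a {\em GGC} for every $t\ge\g/2$.

{\em (c)} There exists $t_0>0$ such that it is not a {\em GGC} for any $t\in(0,t_0)$.
\end{Theo}

Thus SD can never be replaced by GGC in (a). This contrasts with the case $\a=0$, where all positive powers are GGC \cite{BS15}. The closest earlier results are for $\a=1$: Wang \cite{W} recently showed, through Kanter's factorization, that all positive powers are ID, and the analogue of (b) is in \cite{BS16,W}. To prove (a) we use perpetuities of spectrally negative L\'evy processes, a method applied in \cite{P,BS13,BS15} to explicit laws. Since our L\'evy measures are not explicit, their positivity is deduced from a monotonicity property of a Volterra equation.

\medskip

When the inputs are attracted to a Weibull law, the limit of the recursion is $-\tX_{\a,\g}$, where the density of $\tX_{\a,\g}$ satisfies
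\begin{equation}\label{Wei}
\hat h_{\a,\g}(x)\;=\;\frac{\g}{x}\int_x^{x/\a}(x-\a u)^\g\,\hat h_{\a,\g}(u)\,du,\qquad x>0,
\end{equation}
see \cite{HG}. It is shown in \cite{S} that $\tX_{\a,\g}$ is not ID for $\g>1$. It is conjectured there that for all $\a\in(0,1)$ and $\g\le1$ its law is a GGC and its density is bell-shaped. The answer turns out to depend on the parameters.

\begin{Theo}\label{wei}
{\em (a)} For every $\a\in(0,1)$, the density $\hat h_{\a,\g}$ is {\em HCM} for all sufficiently small $\g$. In particular, the law of $\tX_{\a,\g}$ is then a {\em GGC}.

\smallskip
{\em (b)} For every $\a\in(1/2,1)$, there exists $\g_1<1$ such that the law of $\tX_{\a,\g}$ is not a {\em GGC} for any $\g\in(\g_1,1]$.

\smallskip
{\em (c)} For every $\a$ sufficiently close to $1$, there exists $\g_2<1$ such that the law of $\tX_{\a,\g}$ is not {\em ID} for any $\g\in(\g_2,1]$.
\end{Theo}

Bell-shaped densities are ID by Corollary 1.4 in \cite{KS}, so that (c) refutes both conjectures. The three theorems are proved in Section 2, and Section 3 lists what remains open.

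\section{Proofs}

We write $\X=\X_{\a,\g}$ and $\Y=\X^{-\g}$. The Beta and Gamma random variables are denoted by $\B_{a,b}$ and $\G_a$, with $\B_{a,0}=1$, and the factors of a product are always independent. We shall use the identities
\begin{equation}\label{BG}
\B_{a,b+c}\elaw\B_{a,b}\,\B_{a+b,c}\qquad\mbox{and}\qquad\G_a\elaw\B_{a,b}\,\G_{a+b},
\end{equation}
and the following known facts, the first two of which are in Chapters 3, 5 and 6 of \cite{Bo}.

\begin{itemize}
\item[(F1)] The four classes of laws above are closed under weak convergence to a non-degenerate limit. The HCM class is stable under $X\mapsto1/X$.
\item[(F2)] HCM functions are stable under products and pointwise limits. They include the Laplace transforms of GGC laws, and the functions $x^\beta$, $(x+u)^{-\delta}$, $e^{-\delta x}$, $e^{-\delta/x}$ for $\beta\in\rl$ and $u,\delta\ge0$.
\item[(F3)] The GGC class is stable under independent products (Theorem 1 in \cite{Bond}).
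\item[(F4)] The law of $\B_{a,b}^{-p}$ is a GGC if $b<1$, $p\in[1/2,1)$ and $a+b+p\ge1$ (Theorem 2 (3) in \cite{BS15}).
\end{itemize}

\subsection{A Beta factorization}
Set $c_n=(\g)_n\a^n/n!$ and
$$\Lambda(s)\;=\;\int_0^1x^{s-1}(1-\a x)^{-\g}\,dx\;=\;\sum_{n\ge0}\frac{c_n}{s+n},$$
the series giving the meromorphic continuation from $s>0$. Integrating \eqref{Fre} shows, as in \cite{WG,S}, that $M(s)=\esp[\X^{-s}]$ satisfies
\begin{equation}\label{Mel}
M(s-\g)\;=\;\g\,\Lambda(s)\,M(s),\qquad s>0.
\end{equation}
In particular
\begin{equation}\label{Mom}
\esp[\Y^m]\;=\;\prod_{k=1}^m\frac1{\g\Lambda(k\g)}\;\le\;m!,\qquad m\ge1,
\end{equation}
and these moments determine the law of $\Y$. For each integer $j\ge0$, the function $\Lambda$ decreases strictly from $+\infty$ to $-\infty$ on $(-j-1,-j)$. We call $-r_j$ its zero in this interval, so that $j<r_j<j+1$, and we define
$$\R_n\;=\;\prod_{j=0}^{n-1}\B_{1+\frac j\g,\frac{r_j-j}\g}\qquad\mbox{and}\qquad\Phi_n(s)\;=\;\prod_{j=0}^{n-1}\frac{\g s+j}{\g s+r_j}.$$
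The moments of the Beta law give
\begin{equation}\label{Rec}
\esp[\R_n^s]\;=\;\Phi_n(s)\,\esp[\R_n^{s-1}],\qquad s\ge1.
\end{equation}
Beta products built on interlacing zeros and poles appear in \cite{HK} for meromorphic L\'evy processes. Here is the version we need.

\begin{Lemm}\label{fac}
There are constants $\kappa_n>0$ such that $\kappa_n\R_n\claw\Y$.
\end{Lemm}

\begin{proof}
The sum of the first $n+1$ terms of $\Lambda$ has a zero $-r_{j,n}$ in each $(-j-1,-j)$ with $j<n$. It is therefore a constant multiple of $(s+n)^{-1}\prod_{j<n}(s+r_{j,n})/(s+j)$. By strict monotonicity, $r_{j,n}\to r_j$ as $n\to\infty$. For fixed $s,s'>0$ we have
$$\frac{(s+r)(s'+j)}{(s+j)(s'+r)}\;=\;1+\frac{(r-j)(s'-s)}{(s+j)(s'+r)}\;=\;1+O(j^{-2})$$
uniformly in $r\in(j,j+1)$, so that dominated convergence yields
$$\frac{\Lambda(s)}{\Lambda(s')}\;=\;\prod_{j\ge0}\frac{(s+r_j)(s'+j)}{(s+j)(s'+r_j)}.$$
With $\kappa_n=1/(\g\Lambda(\g)\Phi_n(1))$ we get $\kappa_n\Phi_n(k)\to1/(\g\Lambda(k\g))$ for all $k\ge1$. The claim follows from \eqref{Mom}, \eqref{Rec} and the method of moments.
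\end{proof}

The next lemma is a special case of Lemma 3.1 in \cite{W}, whose short argument we recall.

\begin{Lemm}\label{bet}
The law of $\B_{a,b}^{-p}$ is a {\em GGC} for all $a\ge1$, $b\ge0$ and $p\ge1/2$.
\end{Lemm}

\begin{proof}
By \eqref{BG} and (F3) we may suppose $0<b<1$. Let $m=\lfloor p\rfloor+1$. Gauss' multiplication formula gives $\B_{a,b}^{-p}\elaw\prod_{k=0}^{m-1}\B_{(a+k)/m,\,b/m}^{-p/m}$. Since $p/m\in[1/2,1)$ and $a+p\ge m$, we can apply (F4) to each factor, and then (F3).
\end{proof}

\subsection{Proof of Theorem \ref{hcm}}
We begin with (vi) $\Rightarrow$ (i). By \eqref{Hyp}, condition (vi) says that $\g<1$ and $\Lambda(-\g)\le0$. Integrating the derivative of $x^s(1-\a x)^{1-\g}$ over $(0,1)$ gives
$$s\,\Lambda(s)-\a(s+1-\g)\,\Lambda(s+1)\;=\;(1-\a)^{1-\g}$$
for $s>0$, and hence as an identity between meromorphic functions. At $s=-j-\g$ with $j\ge1$, it becomes
$$(j+\g)\,\Lambda(-j-\g)\;=\;\a(j-1+2\g)\,\Lambda(-(j-1)-\g)-(1-\a)^{1-\g}.$$
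By induction, $\Lambda(-j-\g)\le0$ for all $j\ge0$. As $\Lambda$ decreases on $(-j-1,-j)$, this means that $r_j\ge j+\g$, that is
$$d_j\;:=\;\frac{r_j-j}{\g}-1\;\ge\;0\qquad\mbox{for all }j\ge0.$$
We can thus split the $j$-th factor of $\R_n$ into $\B_{1+j/\g,1}\,\B_{2+j/\g,d_j}$. Since $\B_{1+j/\g,1}^{1/\g}\elaw\B_{\g+j,1}$, the identities \eqref{BG} give
$$\G_{\g+n}\,\R_n^{1/\g}\;\elaw\;\G_{\g+n}\,\B_{\g,n}\,\Sb_n\;\elaw\;\G_\g\,\Sb_n\qquad\mbox{with}\qquad\Sb_n=\prod_{j<n}\B_{2+j/\g,d_j}^{1/\g}.$$
By Lemma \ref{fac} and the law of large numbers, $n^{-1}\kappa_n^{1/\g}\G_\g\Sb_n\claw\X^{-1}$. Now the density of $\G_\g\Sb_n$ is
$$\frac{x^{\g-1}}{\Gamma(\g)}\,\esp\big[\Sb_n^{-\g}e^{-x/\Sb_n}\big]\;=\;\frac{\esp[\Sb_n^{-\g}]}{\Gamma(\g)}\,x^{\g-1}\,\esp\big[e^{-x\T_n}\big]\qquad\mbox{with}\qquad\T_n=\prod_{j<n}\B_{1+j/\g,d_j}^{-1/\g},$$
because the weight $\Sb_n^{-\g}$ lowers the first parameter of each Beta factor by one. The law of $\T_n$ is a GGC by Lemma \ref{bet} and (F3), so this density is HCM by (F2). Then (F1) gives (i).

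\medskip

The implications (i) $\Rightarrow$ (iii) $\Rightarrow$ (iv) follow from (F1) and the inclusions between our classes. Moreover (i) entails $h_{\a,\g}(uv)h_{\a,\g}(u/v)\le h_{\a,\g}(u)^2$, whence (ii). It remains to show that each of (ii) and (iv) implies (v), and that (v) implies (vi).

Let $g$ be the density of $\Y$. Condition (v) reads $\pb[\Y\le y]\le y$ for all $y>0$, and \eqref{Fre} reads
\begin{equation}\label{gee}
g(x^{-\g})\;=\;\int_0^x(1-\a u/x)^{-\g}\,h_{\a,\g}(u)\,du.
\end{equation}
Hence $g\le(1-\a)^{-\g}$, and $g(0+)=1$ by dominated convergence.

Suppose (ii). The function $u\mapsto\log g(e^u)$ is concave and tends to $0$ at $-\infty$, so it is non-increasing. Therefore $g\le1$, and (v) holds.

Suppose (iv). Set $\beta=\g/t$ and let $G(x)=\pb[\Y\le x^\beta]$ be the distribution function of $\X^{-t}$. Since $G(x)\sim x^\beta$ at zero, the exponent $\psi(\lbd)=-\log\esp[e^{-\lbd\X^{-t}}]$ is equivalent to $\beta\log\lbd$ at infinity. On the other hand,
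$$\lbd\psi'(\lbd)\;=\;d\lbd+\int_0^\infty e^{-u}k(u/\lbd)\,du$$
with $d\ge0$ and $k$ non-increasing. This forces $d=0$ and $k(0+)=\beta$. Differentiating the Laplace transform and inverting, we obtain
$$xG'(x)\;=\;\int_0^xk(x-u)\,G'(u)\,du\;\le\;\beta\,G(x)\qquad\mbox{a.e.}$$
Thus $x^{-\beta}G(x)$ is non-increasing with limit $1$ at zero, and (v) holds.

Finally, the change of variables $y=x^{-\g}$, $u=xv$ in \eqref{gee} gives
$$\frac{g(y)-1}{y}\;=\;\g\int_0^1\frac{(1-\a v)^{-\g}-1}{v^{\g+1}}\,g(yv^{-\g})\,dv\;-\;\frac1y\int_0^yg(u)\,du.$$
Let $y\to0$. If $\g\ge1$, the right-hand side tends to $+\infty$ by Fatou's lemma. If $\g<1$, by dominated convergence it tends to
$$\sum_{n\ge1}\frac{\g\,c_n}{n-\g}-1\;=\;-\,{}_2F_1(\g,-\g;1-\g;\a).$$
So when (vi) fails, we have $g>1$ near zero and (v) fails as well.
\qed

\subsection{Proof of Theorem \ref{pow}}
By Lemma \ref{fac} we have $(\kappa_n\R_n)^{-t/\g}\claw\X^t$. Part (b) is then a consequence of Lemma \ref{bet}, (F3) and (F1).

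For Part (a), observe that all residues of $\Phi_n$ are negative, by the interlacing of its zeros and poles. Since $\Phi_n(0)=0$ and $\Phi_n(\infty)=1$, the function $1-\Phi_n$ is the Laplace transform of a finite mixture of exponential densities. In view of \eqref{Rec} and (F1), the next proposition gives (a) for $t<\g$. The other values of $t$ are covered by (b).

\begin{Prop}\label{sd}
Let $f$ be a finite mixture of exponential densities and $\Phi(s)=1-\int_0^\infty e^{-sx}f(x)\,dx$. Let $\R$ be a random variable in $(0,1]$ with $\esp[\R^s]=\Phi(s)\,\esp[\R^{s-1}]$ for all $s\ge1$. Then $\R^{-p}$ is {\em SD} for every $p\in(0,1)$.
\end{Prop}

\begin{proof}
{\em Step 1: a resolvent identity.} Fix $\mu>0$ and set $q(x)=\mu e^x$. Let $(Z_n)$ be a random walk starting from $0$ with step density $f$. The measure
$$W_\mu(dx)\;=\;\sum_{n\ge0}\esp\left[\prod_{k=0}^n\frac1{1+q(Z_k)}\,;\,Z_n\in dx\right]$$
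has mass at most $1/\mu$ and satisfies $(1+q)W_\mu=\delta_0+f*W_\mu$. Hence $W_\mu=(1+\mu)^{-1}\delta_0+w_\mu(x)\,dx$, where
\begin{equation}\label{Vol}
(1+q(x))\,w_\mu(x)\;=\;\frac{f(x)}{1+\mu}+\int_0^xf(x-z)\,w_\mu(z)\,dz.
\end{equation}
In particular, $w_\mu$ is smooth on $[0,\infty)$. We claim that
\begin{equation}\label{Res}
\int_{[0,\infty)}e^{-sx}\,W_\mu(dx)\;=\;\frac1{\esp[\R^s]}\,\esp\left[\frac{\R^s}{\mu+\R}\right],\qquad s\ge0.
\end{equation}
Indeed, both sides are bounded solutions to $\Phi(s+1)u(s+1)+\mu u(s)=1$. Their difference $D$ thus satisfies $|D(s)|\le\mu^{-n}|D(s+n)|$ for all $n$, and vanishes if $\mu>1$. For fixed $s$ both sides are holomorphic in $\{\re\mu>0\}$, the $n$-th term on the left being bounded by $(1+\re\mu)^{-n-1}$. This proves \eqref{Res} for all $\mu>0$.

\smallskip

{\em Step 2: $w_\mu$ is non-increasing.} We adapt Kaluza's classical argument on log-convex sequences \cite{K}. Let $v=-w_\mu'$ and $\bar F(x)=\int_x^\infty f$. The function $\bar F$ is log-convex, being a sum of exponentials. An integration by parts in \eqref{Vol} gives
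$$q(x)\,w_\mu(x)\;=\;\frac{f(x)}{1+\mu}-\bar F(x)\,w_\mu(0)+\int_0^x\bar F(x-z)\,v(z)\,dz.$$
Inserting $w_\mu(x)=w_\mu(0)-\int_0^xv$ and dividing by $\bar F(x)+q(x)$, we get $\int_0^xK(x,z)v(z)\,dz=A(x)$ with
$$K(x,z)\;=\;1+\frac{\bar F(x-z)/\bar F(x)-1}{1+q(x)/\bar F(x)},\qquad A(x)\;=\;w_\mu(0)-\frac1{1+\mu}\cdot\frac{f(x)/\bar F(x)}{1+q(x)/\bar F(x)}.$$
The two numerators are non-negative and, by log-convexity, non-increasing in $x$. The denominator $1+q/\bar F$ increases. Hence $\partial_xK\le0$ and $A'\ge0$, and
$$K(x,x)\,v(x)\;=\;A'(x)+\int_0^x\big(-\partial_xK(x,z)\big)\,v(z)\,dz$$
is a Volterra equation with continuous non-negative data and $K(x,x)\ge1$. Iterating it shows that $v\ge0$.

\smallskip

{\em Step 3: a perpetuity.} Combining \eqref{Res} with $x^p=\frac{\sin\pi p}\pi\int_0^\infty\frac{x}{\mu+x}\,\mu^{p-1}d\mu$, we obtain
$$\frac{\esp[\R^{s+p}]}{\esp[\R^s]}\;=\;1-\int_0^\infty e^{-sx}\varpi(x)\,dx\qquad\mbox{with}\qquad\varpi(x)=\frac{\sin\pi p}\pi\int_0^\infty\mu^p\,w_\mu(x)\,d\mu.$$
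The function $\varpi$ is integrable, as is seen at $s=0$, and non-increasing by Step 2. It is finite at zero since $w_\mu(0)=f(0)(1+\mu)^{-2}$. Let $\Pi$ be the finite measure with tail $\Pi(x,\infty)=p^{-1}\varpi(x/p)$. Then
$$\Psi(\lbd)\;:=\;\lbd\,\frac{\esp[\R^{p(\lbd+1)}]}{\esp[\R^{p\lbd}]}\;=\;\lbd-\int_0^\infty(1-e^{-\lbd x})\,\Pi(dx)$$
equals $\log\esp[e^{\lbd\xi_1}]$ for a L\'evy process $\xi$ with no positive jumps and with mean $\Psi'(0+)=\esp[\R^p]>0$. By Proposition 2 in \cite{BY}, the perpetuity $I=\int_0^\infty e^{-\xi_u}du$ satisfies
$$\esp[I^{-n}]\;=\;\Psi'(0+)\prod_{k=1}^{n-1}\frac{\Psi(k)}k\;=\;\esp[\R^{pn}],\qquad n\ge1.$$
Since $\R$ is bounded, $I\elaw\R^{-p}$. The strong Markov property at the hitting time $T$ of a level $x>0$ gives $I=\int_0^Te^{-\xi_u}du+e^{-x}I'$, where $I'$ is a copy of $I$ independent of the integral. Hence $I$ is SD.
\end{proof}

We turn to Part (c). By \eqref{Mel}, the function $M$ is holomorphic in $\{\re s>-\g\}$ and extends meromorphically to the plane, with poles among the points $-(m+k\g)$ for integers $m\ge0$ and $k\ge1$.

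Suppose that $\X^t$ is a GGC along some sequence $t\to0$, and set $\ell_t(s)=\log\esp[e^{-s(\X^t-1)/t}]$ for $s>0$. Then $\ell_t'(s)$ is a constant minus $\int(s+u)^{-1}U_t(du)$ for some positive measure $U_t$. It is therefore a Pick function, that is, it extends holomorphically to the upper half-plane with non-negative imaginary part. We have $\ell_t\to\log M$ by monotone convergence, and $\ell_t'\to M'/M$ on $(0,\infty)$ by convexity. By L\"owner's theorem \cite{D}, the Pick functions which are real on $(0,\infty)$ are the operator monotone functions on this half-line, so they are closed under pointwise limits. Hence $\im(M'/M)\ge0$ in the upper half-plane. This prevents $M$ from having a real zero, at which $M'/M$ would have a positive residue.

Since $\Lambda(-r_j)=0$, equation \eqref{Mel} now shows that each $-r_j$ is a pole of $M$. Thus
$$\eps_j\;:=\;j+1-r_j\;=\;l_j-k_j\g$$
with integers $l_j$ and $1\le k_j\le(j+1)/\g$. On the other hand, $\Lambda(-r_j)=0$ also gives
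$$\frac1{j+1}\;\le\;\sum_{n\le j}\frac{c_n}{r_j-n}\;=\;\sum_{n>j}\frac{c_n}{n-r_j}\;\le\;\frac1{\eps_j}\sum_{n>j}c_n,$$
so that $\eps_j\to0$ exponentially fast. The integers $k_{j+1}l_j-k_jl_{j+1}=k_{j+1}\eps_j-k_j\eps_{j+1}$ therefore vanish for large $j$. The positive sequence $\eps_j/k_j$ is then eventually constant, although it tends to zero. This contradiction proves (c).
\qed

\subsection{Proof of Theorem \ref{wei} (a)}
Fix $\a$, set $L=-\log\a$ and suppose $\g\le1$. In this proof, the positive constants $c,C$ and the meaning of ``$\g$ small'' depend on $\a$ only. Let
$$k(t)=\left(\frac{1-\a e^t}{1-\a}\right)^{\!\g}\quad\mbox{for }t\in[0,L],\qquad y(z)=\g(1-\a)^\g e^{\g z}.$$
The function $k$ is concave, decreases from $1$ to $0$, and satisfies $c(L-t)^\g\le k(t)\le C(L-t)^\g$. By \eqref{Wei}, the density $f$ of $\log\tX_{\a,\g}$ solves
\begin{equation}\label{Log}
f(z)\;=\;y(z)\int_0^Lk(t)\,f(z+t)\,dt.
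\end{equation}
Set $\rho=-f'/f$. We will show that for $\g$ small,
\begin{equation}\label{Goal}
\mbox{$\rho$ extends holomorphically to $\{|\im z|<\pi\}$, with $\re\rho'>0$.}
\end{equation}
This is enough. Indeed, $\rho(\log x)=-1-x\hat h_{\a,\g}'(x)/\hat h_{\a,\g}(x)$ is then a Pick function which is real on $(0,\infty)$. It can hence be written
$$b_0+b_1x+\int_{[0,\infty)}\left(\frac1{1+u}-\frac1{x+u}\right)\nu(du)$$
with $b_1\ge0$ and $\nu$ a positive measure. Dividing by $x$, integrating and discretizing $\nu$, we see that $\hat h_{\a,\g}$ is a pointwise limit of multiples of products of the functions listed in (F2).

We prove \eqref{Goal} by a local limit theorem on the left part of the strip, and by a fixed point argument on the right part.

\smallskip

{\em Step 1: a uniform local limit theorem.} For $w\in\rl$, let $\tau_w$ have a density proportional to $k(t)e^{-wt}$ on $[0,L]$. By the proofs of Theorems 3 (c) and 4 in \cite{S}, the variable $\log\tX_{\a,\g}$ has all its exponential moments, and is distributed as an a.s.\ convergent series $\sum_{j\ge1}(e_j-\tau_{j\g})$ of independent terms, where the $e_j$ are constants. By independence and Fatou's lemma, each exponential moment of the partial sums is bounded. The moment generating function of the series is hence the product of those of its terms.

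It follows that for $s\in\rl$, the density proportional to $e^{sz}f(z)$ is that of $\sum_{j\ge1}(e_j-\tau_{s+j\g})$. Let $m_s$, $\sg_s^2$ and $\chi_s$ be its mean, variance and characteristic function, and set $a=\max(s,1)$.

The bounds on $k$ give $\esp[\tau_w^3]\le Cw^{-3}$ for $w\ge1$ and $\esp[(L-\tau_w)^3]\le C|w|^{-3}$ for $w\le-1$. Hence
$$\esp\big[|\tau_w-\esp[\tau_w]|^3\big]\;\le\;C(1+|w|)^{-3},\qquad w\in\rl.$$
For $w\ge1$, the density of $\tau_w$ is at least $cw$ on $[0,L/(2w)]$. Its law thus dominates a fixed multiple of the uniform law on this interval, so that
$${\rm Var}(\tau_w)\ge cw^{-2}\qquad\mbox{and}\qquad|\esp[e^{i\theta\tau_w}]|\le e^{-c\theta^2/w^2}\quad\mbox{for }|\theta|\le w.$$
We sum these estimates over $w=s+j\g$, keeping for the last one only the terms with $w\ge a+|\theta|$. The sum of the third absolute central moments is at most $C/(\g a^2)$, and
\begin{equation}\label{Var}
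\frac c{\g a}\;\le\;\sg_s^2\;\le\;\frac C{\g a},\qquad|\chi_s(\theta)|\;\le\;\exp\left(-\frac{c\,\theta^2}{\g(a+|\theta|)}\right).
\end{equation}
Consequently the Lyapunov ratio is at most $C\sqrt\g$, and
$$|\chi_s(\theta/\sg_s)|\;\le\;\exp\left(-\frac{c\,\theta^2}{1+\sqrt\g\,|\theta|}\right).$$
We now use Lyapunov's theorem and dominated convergence in the Fourier inversion formula. For any fixed $N$, they show that the standardized density
$$\zeta\;\mapsto\;\frac{\sg_s\,e^{s(m_s+\sg_s\zeta)}f(m_s+\sg_s\zeta)}{\esp[\tX_{\a,\g}^s]}$$
is holomorphic in $\{|\im\zeta|<N\}$ for $\g$ small enough, and converges there to $e^{-\zeta^2/2}/\sqrt{2\pi}$ as $\g\to0$, uniformly in $\zeta$ and $s$. The limit has no zero. Taking logarithmic derivatives, we deduce that
\begin{equation}\label{LLT}
\sg_s\,(\rho(m_s)-s)\to0\qquad\mbox{and}\qquad\sg_s^2\,\rho'(m_s+\sg_s\zeta)\to1\qquad\mbox{as }\g\to0,
\end{equation}
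uniformly for $s\in\rl$ and $\zeta$ in any fixed disc, on which $\zeta\mapsto\rho(m_s+\sg_s\zeta)$ is eventually holomorphic.

\smallskip

{\em Step 2: the left part of the strip.} Since $dm_s/ds=\sg_s^2$, the lower bound in \eqref{Var} shows that $s\mapsto m_s$ maps $\rl$ onto $\rl$. For $\g$ small, \eqref{Var} and \eqref{LLT} imply that $\rho$ increases on $\rl$, that $|\rho(m_0)|\le1$, and that $\rho(m_s)\ge s/2$ for $s\ge1$. There is hence a unique real $z_0$ with
$$\rho(z_0)\;=\;\frac8{L\g}.$$
If $m_s\le z_0$, then $\g a\le C$ and $\sg_s\ge c$. Every $z$ with $\re z\le z_0+1$ and $|\im z|\le\pi$ can therefore be written $m_s+\sg_s\zeta$ with $|\zeta|\le(\pi+1)/c$. By \eqref{LLT}, the property \eqref{Goal} holds at all these points for $\g$ small.

\smallskip

{\em Step 3: the right part of the strip.} Differentiating \eqref{Log} gives $\rho=y-\g-\eta$ on $\rl$, where $\eta\ge0$ is a fixed point of
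$$\mathcal T\eta(z)\;=\;y(z)\int_0^L|k'(t)|\,\exp\left(-\int_0^t(y-\g-\eta)(z+u)\,du\right)dt.$$
By concavity $1-k(t)\le t/L$, and an integration by parts yields
\begin{equation}\label{Ker}
\int_0^L|k'(t)|\,e^{-\lbd t}\,dt\;\le\;\frac1{L\lbd},\qquad\lbd>0.
\end{equation}
On $[z_0,\infty)$ we have $y\ge\rho\ge8/(L\g)$. Since $\rho$ increases, \eqref{Ker} gives $\eta\le y/(L\rho)\le y/8$ there. For $\g$ small it follows that $\rho\ge y/2$, and then that $\eta\le2/L$, on $[z_0,\infty)$.

Let $\Sigma=\{\re z>z_0,\ |\im z|<\pi+1\}$, and let $\mathcal B$ be the set of holomorphic functions on $\Sigma$ bounded by $2/L$, with the supremum distance. For $\g$ small, every $\tilde\eta\in\mathcal B$ satisfies
$$\re\,(y-\g-\tilde\eta)(z+u)\;\ge\;|y(z)|/2,\qquad z\in\Sigma,\ u\ge0.$$
By \eqref{Ker}, the map $\mathcal T$ sends $\mathcal B$ into itself. Using $te^{-\lbd t}\le1/\lbd$, its Lipschitz constant is at most
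$$\sup_{z\in\Sigma}\,|y(z)|\int_0^L|k'(t)|\,t\,e^{-|y(z)|t/2}\,dt\;\le\;\sup_{z\in\Sigma}\frac{16}{L|y(z)|}\;\le\;2\g\;<\;1.$$
So $\mathcal T$ has a fixed point in $\mathcal B$. The same estimate gives uniqueness among continuous functions on $(z_0,\infty)$ bounded by $2/L$, so this fixed point extends $\eta$. Thus $\rho$ extends to $\Sigma$. For $\re z>z_0+1$ and $|\im z|<\pi$, Cauchy's inequality gives
$$\re\rho'(z)\;\ge\;\g\re y(z)-\frac2L\;\ge\;\frac{\g|y(z)|}2-\frac2L\;\ge\;\frac2L.$$
Together with Step 2, this proves \eqref{Goal}.
\qed

\subsection{Proof of Theorem \ref{wei} (b) and (c)}
Integrating \eqref{Wei} gives, as in \cite{S},
\begin{equation}\label{Melb}
\esp[\tX_{\a,\g}^{s}]\;=\;\g\,\esp[\tX_{\a,\g}^{s+\g}]\int_\a^1(u-\a)^\g u^{s-1}\,du,\qquad s\in\rl.
\end{equation}
We first take $\g=1$. Set $\eps=1-\a$ and $\varphi(p)=\esp[e^{p\eps\tX_{\a,1}}]=\sum_{n\ge0}\varphi_np^n$. By \eqref{Melb},
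$$\varphi_1=\frac\eps{\eps+\a\log\a}\qquad\mbox{and}\qquad(\eps n-1+\a^n)\,\varphi_n=\eps(n-1)\,\varphi_{n-1},\quad n\ge1.$$
For $n\ge2$ the ratio $\varphi_n/\varphi_{n-1}$ is at least $1$, and it tends to $1$. Hence $\varphi$ is holomorphic in $\{\re p<1\}$ and $\varphi(1-)=\infty$. The recursion amounts to
\begin{equation}\label{Pan}
p(1-p)\,H_\a(p)\;=\;1-\frac{\varphi(\a p)}{\varphi(p)},\qquad\mbox{where}\quad H_\a=\eps\,\frac{\varphi'}\varphi.
\end{equation}
By \eqref{Melb}, the integer moments of $\tX_{\a,\g}^\g$ are continuous in $\g$, and they determine the law at $\g=1$. Therefore $\tX_{\a,\g}\claw\tX_{\a,1}$ as $\g\to1$. By (F1), it suffices to prove (b) and (c) for $\g=1$.

\medskip

Suppose that $\tX_{\a,1}$ is a GGC. The Thorin representation of $\eps\tX_{\a,1}$ reads
$$\frac{\varphi'(p)}{\varphi(p)}\;=\;d+\int_{[1,\infty)}\frac{U(du)}{u-p},\qquad p<1,$$
with $d\ge0$ and $U$ a positive measure integrating $1/u$. Letting $p\uparrow1$ in \eqref{Pan} gives $U(\{1\})=1/\eps$. In particular $\varphi(p)\ge(1-p)^{-1/\eps}$ on $(0,1)$. Removing this atom, we can rewrite \eqref{Pan} as
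$$\frac{\varphi(\a p)}{p(1-p)\,\varphi(p)}-\frac1p\;=\;-\,\eps\left(d+\int_{(1,\infty)}\frac{U(du)}{u-p}\right).$$
The right-hand side is non-increasing on $(0,1)$, and the left-hand side exceeds $-1/p$. Both are hence at least $-1$ throughout $(0,1)$. This means that $\varphi(\a p)\ge(1-p)^2\varphi(p)$, whence
$$(1-p)^{-1/\eps}\;\le\;\varphi(p)\;\le\;\varphi(\a)\,(1-p)^{-2},\qquad0<p<1.$$
Thus $1/\eps\le2$, that is $\a\le1/2$. This proves (b).

\medskip

Suppose now that $\tX_{\a,1}$ is ID along some sequence $\a\to1$. By the L\'evy-Khintchine formula, $\varphi$ has no zero in $\{\re p<1\}$, where $H_\a(p)$ is the integral of $e^{px}$ against a positive measure on $[0,\infty)$. By \eqref{Pan}, for $p_0\in(0,1)$ and $\re p\le p_0$ we have
$$|H_\a(p)|\;\le\;H_\a(p_0)\;\le\;\frac1{p_0(1-p_0)}.$$
By Montel's theorem, a subsequence converges locally uniformly to a function $H$ holomorphic in $\{\re p<1\}$. Since $H_\a(0)=\eps\varphi_1\to2$, we have $H\ge2$ on $[0,1)$. Moreover
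$$\frac{\varphi(\a p)}{\varphi(p)}\;=\;\exp\left(-p\int_0^1H_\a(p-\eps up)\,du\right)\;\longrightarrow\;e^{-pH(p)},$$
so that \eqref{Pan} becomes $p(1-p)H(p)=1-e^{-pH(p)}$. Put $\zeta=1/(1-p)$ and $\omega(\zeta)=\zeta-pH(p)=\zeta e^{-pH(p)}$. Then $\omega$ is holomorphic in $\{\re\zeta>0\}$, and
\begin{equation}\label{Lam}
\omega(\zeta)\,e^{-\omega(\zeta)}\;=\;\zeta\,e^{-\zeta}.
\end{equation}
For real $\zeta>1$ we have $0<\omega(\zeta)<\zeta$, and \eqref{Lam} forces $\omega(\zeta)<1$. Hence $\omega(\zeta)=T(\zeta e^{-\zeta})$ for such $\zeta$, where $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ is the inverse of $xe^{-x}$ on $[0,1]$. This series converges uniformly on $\{|z|\le1/e\}$, and $T(1/e)=1$. By analytic continuation and continuity, the identity $\omega(\zeta)=T(\zeta e^{-\zeta})$ extends to the closure of the connected open set
$$\{\re\zeta>1,\ |\zeta e^{-\zeta}|<1/e\}\;=\;\{u+iv\,:\,u>1,\ v^2<e^{2u-2}-u^2\}.$$
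Along the upper boundary of this set, $\zeta e^{1-\zeta}$ has modulus one, and its argument $\arg\zeta-\im\zeta$ varies continuously from $0$ to $-\infty$. There is thus a boundary point $\zeta_0\ne1$ with $\zeta_0e^{-\zeta_0}=1/e$, and hence $\omega(\zeta_0)=1$. Differentiating \eqref{Lam} at $\zeta_0$ gives $0=(1-\zeta_0)e^{-\zeta_0}$, which is impossible. This proves (c).
\qed

\section{Some further comments}

Theorem \ref{hcm} and Theorem \ref{pow} (a) settle their respective questions for all parameters. Three related problems are not solved here.

The first is to find all $t>0$ for which $\X_{\a,\g}^t$ is a GGC. Wang and Yin \cite{WY} have proposed a proof of Bondesson's conjecture \cite{Bond} that the GGC class is stable under powers larger than one. We have not used this statement. Combined with Theorem \ref{pow} and \cite{S}, it would show that these exponents form a half-line $[t_*,\infty)$ with $0<t_*\le\min(1,\g/2)$. We do not know the value of $t_*$.

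The second concerns negative powers. Outside the region (vi), Theorem \ref{hcm} shows that none of them is SD. Inside this region $\X_{\a,\g}^{-t}$ is HCM for $t\ge1$, since the HCM class is stable under powers of modulus at least one \cite{Bo}. For $t<\g$ its tail, given by Theorem 2 in \cite{S}, is too thin for infinite divisibility. The range $\g\le t<1$ is left open.

The third is to describe the exact set of parameters for which $\tX_{\a,\g}$ is a GGC, or is ID. Theorem \ref{wei} shows that both sets are non-empty and strictly smaller than $\{\g\le1\}$, but it does not locate their boundaries. In particular, we do not claim that the value $1/2$ in Part (b) is optimal.

\end{document}
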